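\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\conv}{\leq_c}
\newcommand{\conc}{{}^{\smallfrown}}
\DeclareMathOperator{\Agr}{Agr}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Linear orders: which powers can agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1958 Sierpi\'nski asked whether two linear orders can have isomorphic
squares and non-isomorphic cubes, and whether the opposite can happen. We
answer both questions positively: for every $d$ there are orders whose $n$th
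powers are isomorphic exactly when $d$ divides $n$. More generally, the
positive cone of every countable right-ordered group embeds into the
multiplicative semigroup of order types. We also show that this semigroup has
no non-trivial subgroup, and determine its cyclic subsemigroups.
\end{abstract}

\keywords{Linear orders, lexicographic products, roots of order types, ordered groups}
\subjclass[2020]{06A05, 03E05, 06F15}

\maketitle

\section{Introduction}

The product $LK$ of two linear orders is obtained by putting a copy of $L$ in
place of each point of $K$. This operation is associative up to isomorphism,
so the non-empty order types form a (class-sized) semigroup, which we denote
by $\OT$.

Roots in $\OT$ are not unique. Davis and Sierpi\'nski \cite{DS} found distinct
order types with the same square; an example is the pair $\omega\eta$ and
$\omega(\eta+1)$, where $\eta$ is the type of the rationals. In this example
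all the higher powers agree as well. This article studies how agreement at one
exponent constrains agreement at another.

\begin{definition}
The \emph{agreement set} of two linear orders $L$ and $M$ is
\[
\Agr(L,M)=\{n\geq 1\mid L^n\simeq M^n\}.
\]
\end{definition}

In \emph{Cardinal and Ordinal Numbers} \cite{Sier}, Sierpi\'nski posed the
following two problems.
\begin{itemize}
\item[(S1)] Are there $L$ and $M$ with $L^2\simeq M^2$ and $L^3\not\simeq M^3$?
\item[(S2)] Are there $L$ and $M$ with $L^3\simeq M^3$ and $L^2\not\simeq M^2$?
\end{itemize}
They belong to a short list of questions on products, the best known of which
is the cube problem. That one was solved by Ervin \cite{Erv17}.

\begin{theorem}[Ervin]\label{cube}
If $L^n\simeq L$ for some $n>1$, then $L^2\simeq L$.
\end{theorem}

Ervin also answered Sierpi\'nski's questions on orders that divide each other
\cite{Erv17,Erv19}. He records (S1) and (S2) as open in \cite{Erv17}, and we
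know of no later solution.\medskip

The cases $d=2$ and $d=3$ of our main theorem solve both problems.

\begin{theorem}\label{main}
For every $d\geq1$ there are linear orders $L$ and $M$, of cardinality at most
$2^{\aleph_0}$, such that $\Agr(L,M)=\{d,2d,3d,\dots\}$.

Consequently, the implication $L^m\simeq M^m\Rightarrow L^n\simeq M^n$ holds
for all linear orders if and only if $m$ divides $n$.
\end{theorem}

We deduce it from a representation theorem. A \emph{positive cone} of a group
$\Gamma$ is a subsemigroup $P$ such that $\Gamma$ is the disjoint union of
$P$, $P^{-1}$ and $\{1\}$.

\begin{theorem}\label{cones}
If $P$ is a positive cone of a countable group, there are pairwise
non-isomorphic linear orders $U_g$, for $g\in P$, of cardinality at most
$2^{\aleph_0}$, such that $U_gU_h\simeq U_{gh}$ for all $g,h\in P$.
\end{theorem}

The cone cannot be replaced by the whole group: we show that every subgroup of
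$\OT$ is trivial (Theorem \ref{nogroups}). For finite groups this statement is
equivalent to Theorem \ref{cube}. We also construct, for every $k$, an order
with exactly $k$ distinct powers (Theorem \ref{index}), and we give a
countable solution to (S2) (Proposition \ref{countable}).

Our starting point is the work of Camerlo, Carroy and Marcone on strongly
surjective orders \cite{CCM}. Their hardness proof rests on the power $\Z^K$
with an arbitrary linear order $K$ as exponent. It satisfies
$\Z^{K+L}\simeq\Z^K\Z^L$ and, used as a left factor, it either cancels or
absorbs the factor to its right. To prove Theorem \ref{cones} we take
intervals of an ordered group as exponents. We replace the finite support
condition by a rule at the gaps of the exponent. The exponential law survives,
and the power now determines its exponent up to translation. For the other
results we control absorption and cancellation, by adapting to isomorphisms
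two arguments of \cite{CCM} on epimorphisms: the mashing of a nice family, and
the removal of a scattered left factor.

The closest earlier constructions are Ervin's. From \cite{Erv17,Erv19} we take
the base $\omega_1^\star+\omega_1$, the use of closed unbounded sets to follow
an isomorphism along an infinite word over this base, and the idea of
recording a shift by choosing representatives of tail classes. What we add is
a way to continue such an argument through the gaps of the exponent.\bigskip

The paper is organized as follows.\smallskip

Section \ref{factors} contains the two tools adapted from \cite{CCM}, and the
proof that $\OT$ has no non-trivial subgroup.\smallskip

In Section \ref{periodic} we define the new exponentiation and prove Theorems
\ref{cones} and \ref{main}. This section does not depend on Section
\ref{factors}.\smallskip

Section \ref{stable} treats orders whose powers are eventually constant, and
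ends with some questions.

\subsection{Notation and conventions}
We work in ZFC; a general reference is \cite{Ros}. Linear orders are non-empty
unless we say otherwise. We write $\simeq$ for isomorphism, $L^\star$ for the
reverse of $L$, and $L\conv K$ when $L$ is isomorphic to a convex subset of
$K$. As in \cite{CCM}, $LK=\sum_{k\in K}L$, and $L^0$ is a singleton.
Multiplication on the left distributes over arbitrary ordered sums. In
particular $K\conv K'$ implies $LK\conv LK'$.

A \emph{gap} of $K$ is a non-empty proper initial segment that has no maximum
and whose complement has no minimum. The \emph{lower end} of a non-empty
convex set $N\subseteq K$ is the set of points lying below all of $N$. Its
\emph{upper end} is the union of $N$ with its lower end.

\section{Absorbing and cancelling factors}\label{factors}

We start with a classical lemma of Lindenbaum \cite{LT}. The summands $B$ and
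$B'$ may be empty.

\begin{lemma}\label{lindenbaum}~
\begin{enumerate}
\item If $L\simeq B+L+B'$, then $L\simeq B+L\simeq L+B'$.
\item If $L+B+L\conv L$, then $L+B+L\simeq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterating an isomorphism of $L$ onto the middle summand, we get $L\simeq
B\omega+R+B'\omega^\star$ for some possibly empty $R$. Both isomorphisms
follow.

(2) Write $L\simeq B_0+L+B+L+B_1$. Applying (1) to each of the two copies of
$L$ gives $B_0+L\simeq L$ and $L+B_1\simeq L$. Hence $L\simeq L+B+L$.
\end{proof}

\subsection{Defining isomorphisms}
We borrow two terms from \cite{CCM}. An increasing family $(K_i)_{i\in I}$ of
non-empty convex subsets of $K$, indexed by an interval of $\Z$, is
\emph{nice} if the convex hull of its union is $K$. An order is
\emph{admissible} if it has a minimum or coinitiality $\omega^\star$, and has
a maximum or cofinality $\omega$. The next statement is our counterpart of the
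family mash of \cite{CCM}.

\begin{proposition}[Mashing copies]\label{mash}
Suppose that $E\simeq E+C+E$, with $C$ possibly empty, and that $K\conv E$.
Let $I$ be $\N$ or $\Z$. If $K$ has a nice family $(E_i)_{i\in I}$ of pairwise
disjoint copies of $E$, then $K\simeq(E+C)I$.
\end{proposition}

\begin{proof}
Let $B_i$ be the set of points between $E_i$ and $E_{i+1}$. Split $E_i$ as
$E_i^-+C_i+E_i^+$, with $E_i^-\simeq E_i^+\simeq E$ and $C_i\simeq C$. Since
$K\conv E$, Lemma \ref{lindenbaum}(2) gives $E_i^++B_i+E_{i+1}^-\simeq E$. So
the sets $C_i$ cut $K$ into copies of $E$. When $I=\N$, the first of these
copies is the initial segment $E_0^-$.
\end{proof}

\begin{theorem}\label{nogroups}
Every subgroup of $\OT$ is trivial.
\end{theorem}

\begin{proof}
Let $E$ be the identity of a subgroup, $X$ an element and $Y$ its inverse.
Thus
\[
EE\simeq E,\qquad EX\simeq XE\simeq X,\qquad XY\simeq E.
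\]
We show that $X\simeq E$. If $E$ is a singleton then so is $X$, so assume that
it is not. Then $E\simeq EE$ contains two disjoint convex copies of itself,
and Lemma \ref{lindenbaum}(2) gives $C$ with $E\simeq E+C+E$.

We have $E\conv X\conv E$. If $E\simeq XY$ has a minimum then so does $X$, and
therefore $X\simeq EX$ begins with a copy of $E$. The same holds for maxima.
So if $E$ has both extrema, $X$ has the form $E+B+E$, and Lemma
\ref{lindenbaum}(2) applies. Reversing all the orders if necessary, we may now
assume that $E$ has no maximum.

Fix an order preserving surjection $\pi\colon E\to E$ whose fibers are
isomorphic to $E$. Declare $x$ and $y$ equivalent if $\pi^n(x)=\pi^n(y)$ for
some $n$. The class $H$ of $x$ is the increasing union of the convex sets
\[
H_n=\{y\mid \pi^n(y)=\pi^n(x)\}\simeq E^n.
\]
Now $H_{n+1}$ is a sum indexed by $E$, and $H_n$ is one of its summands. Hence
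$H$ has no maximum and has cofinality $\omega$. If $E$ has no minimum, $H$ has
coinitiality $\omega^\star$ for the same reason. If $E$ has a minimum then so
does each $H_n$, and $H$ has a minimum or coinitiality $\omega^\star$. In all
cases $H$ is admissible.

Choose a strictly increasing sequence $(h_i)_{i\in I}$ that is cofinal and
coinitial in $H$, where $I=\N$ if $H$ has a minimum and $I=\Z$ otherwise. In
both $EH$ and $XH$, pick a convex copy of $E$ inside the summand indexed by
each $h_i$. When $I=\N$ the order $E$ has a minimum, and we pick initial
copies. The resulting families are nice. Moreover $EH\conv EE\simeq E$ and
$XH\conv XE\conv E$. By Proposition \ref{mash},
\[
EH\simeq(E+C)I\simeq XH.
\]
Summing over the classes $H$ gives $EE\simeq XE$, that is, $E\simeq X$.
\end{proof}

If $L^n\simeq L$ with $n>1$, the powers of $L$ form a group. So Theorem
\ref{nogroups} contains Theorem \ref{cube}. Intervals of countable cofinality
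and coinitiality also play a role in Ervin's proof of the latter.

\subsection{Removing a left factor}
Let $\kappa$ be an infinite regular cardinal. For points of an order $K$,
write $x\approx_\kappa y$ if fewer than $\kappa$ points lie between them. This
is an equivalence relation with convex classes, and we denote the quotient
order by $K/\kappa$. The relation $R$ in the next proof is the one used in
\cite{CCM} to remove a scattered left factor.

\begin{proposition}\label{cancel}
Suppose that $LK\conv L$ implies $|K|<\kappa$ for every $K$. If $LI\conv LJ$,
then $I/\kappa\conv J/\kappa$.
\end{proposition}

\begin{proof}
Regard $LI$ as a convex subset of $LJ$. Let $iRj$ mean that the $i$th summand
of $LI$ meets the $j$th summand of $LJ$. The domain of $R$ is $I$, its range
$J'$ is convex in $J$, and all its sections are convex.

Let $K$ be a section with its extrema removed. The summands indexed by $K$ all
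lie inside a single summand of the other product. So $K$ is empty or $LK\conv
L$. Hence every section has size less than $\kappa$.

Suppose that $iRj$ and $i'Rj'$. Every point between $j$ and $j'$ is related to
a point of the closed interval with endpoints $i$ and $i'$, and symmetrically.
As $\kappa$ is regular, $i\approx_\kappa i'$ if and only if $j\approx_\kappa
j'$. Thus $R$ induces an isomorphism of $I/\kappa$ onto the convex set of
classes that meet $J'$.
\end{proof}

\section{Powers that agree periodically}\label{periodic}

Ordinary exponentiation cannot prove Theorem \ref{main} through an identity
between exponents. Indeed $(\Z^K)^d\simeq\Z^{Kd}$, and Lindenbaum's division
theorem says that $Kd\simeq K'd$ implies $K\simeq K'$ (see \cite{LT,Tar}).
Roots in a right-ordered group need not be unique, however. We therefore look
for an exponentiation that distinguishes two intervals of such a group
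whenever they are not translates of each other.

\subsection{Exponents with gaps}
Fix a countable group $\Gamma$ with a positive cone $P$. Order $\Gamma$ by
letting $p<q$ when $qp^{-1}\in P$. Right translations preserve this order.

We replace $\Gamma$ by $\Gamma\times\Z$, with the positive cone
\[
\{(g,n)\mid g\in P,\text{ or }g=1\text{ and }n>0\}.
\]
This cone contains a copy of the original one, so nothing is lost for Theorem
\ref{cones}. From now on every $p\in\Gamma$ has an immediate predecessor and
an immediate successor $p^+$, and $p\mapsto p^+$ is a right translation. In
particular, a non-empty proper initial segment of $\Gamma$ is either a gap or
of the form $\{q\mid q<p\}$.

Our base is the order
\[
A=\{-\alpha\mid 0<\alpha<\omega_1\}\cup\{\alpha\mid\alpha<\omega_1\},
\]
of type $\omega_1^\star+\omega_1$. Its elements are called \emph{letters}. The
integers form the only convex subset of $A$ of type $\Z$. So an automorphism
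of $A$ maps integers to integers and, since well-orders are rigid, it fixes
all the other letters.

\begin{definition}
Let $c$ be a gap of $\Gamma$. A \emph{left germ} at $c$ is given by a function
from a non-empty final segment of $c$ to $A$. Two functions give the same germ
when they agree on a non-empty final segment of $c$. \emph{Right germs} at $c$
are defined in the same way, using initial segments of $\Gamma\setminus c$.
Germs at distinct gaps are distinct.
\end{definition}

The group $\Gamma$ acts on germs by right translation. A germ is \emph{free}
if its stabilizer is trivial. The germs of the zero function are not free,
because $p\mapsto p^+$ fixes them.

A right germ at $c$ is \emph{thin} if it is given by a function on
$\Gamma\setminus c$ such that each value is $0$ or an infinite ordinal, and
only finitely many arguments above any given point have a non-zero value.

\begin{lemma}\label{rule}
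There is a map $\beta$, sending each left germ to a thin right germ at the
same gap, such that:
\begin{enumerate}
\item $\beta$ commutes with right translations;
\item $\beta$ sends zero germs to zero germs;
\item if $\gamma$ is free and $\beta(\gamma)=\beta(\gamma')$, then
$\gamma=\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send every germ that is not free to the zero germ at the same gap. There are
at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$ left germs. So we can assign to the
orbits $O$ of free left germs infinite sets
$D_O\subseteq[\omega,\omega+\omega)$ with pairwise finite intersections.

In each such orbit choose a germ $\gamma_O$, say at the gap $c$, and a
strictly decreasing sequence $(q_n)_{n\in\N}$ coinitial in $\Gamma\setminus
c$. Let $\beta(\gamma_O)$ be given by the function that sends $q_n$ to the
$n$th element of $D_O$ and vanishes elsewhere. Set
$\beta(\gamma_Og)=\beta(\gamma_O)g$. This is well defined because $\gamma_O$
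is free, and (1) and (2) hold.

Under the hypotheses of (3), $\beta(\gamma')$ is not zero, so $\gamma'$ is
free. By the choice of the sets $D_O$, the germs $\gamma$ and $\gamma'$ lie in
the same orbit, say $\gamma=\gamma_Og$ and $\gamma'=\gamma_Oh$. Locating the
$n$th element of $D_O$ in their common image, we find $q_ng=q_nh$ for large
$n$. Hence $g=h$.
\end{proof}

We fix such a map $\beta$. A gap $c$ \emph{cuts} a convex set $J$ if both
$J\cap c$ and $J\setminus c$ are non-empty.

\begin{definition}
A \emph{word} is a function $w$ from a convex subset of $\Gamma$ to $A$ such
that, at every gap cutting its domain, the right germ of $w$ is the image
under $\beta$ of the left germ of $w$. For $a<b$ in $\Gamma$, let $U[a,b)$ be
the set of words with domain $[a,b)$.
\end{definition}

\begin{proposition}\label{words}
Let $a<b$.
\begin{enumerate}
\item Distinct elements of $U[a,b)$ have a least point of difference. So
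$U[a,b)$ is linearly ordered lexicographically.
\item If $a<p<b$, a function on $[a,b)$ is a word if and only if its
restrictions to $[a,p)$ and $[p,b)$ are words. Hence $U[a,b)\simeq
U[p,b)\,U[a,p)$.
\item $U[ag,bg)\simeq U[a,b)$ for every $g\in\Gamma$.
\item Every word defined on an initial segment of $[a,b)$ extends to an
element of $U[a,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise the largest initial segment on which the two words agree ends at
a gap. They have the same left germ there, and hence the same right germ. This
contradicts maximality.

(2) A gap that cuts $[a,b)$ cuts either $[a,p)$ or $[p,b)$, and both germs can
be read from the corresponding restriction.

(3) This follows from Lemma \ref{rule}(1).

(4) The zero function is a word. So, by (2), a word on $[a,p)$ can be extended
by zeros. Suppose instead that the domain ends at a gap $c$, with left germ
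$\gamma$. Extend the word by a function witnessing that $\beta(\gamma)$ is
thin. The requirement at $c$ is met, and at every later gap both germs are
zero.
\end{proof}

\subsection{Recovering the exponent}
Let $s$ be a word on an initial segment of $[a,b)$. Its \emph{block} is the
non-empty convex set
\[
N_s=\{w\in U[a,b)\mid s\subseteq w\}.
\]
We call $s$ a \emph{node at position $p$} if its domain is $[a,p)$, where
$a\leq p<b$. In that case, for each letter $x$, let $s\conc x$ be the word on
$[a,p^+)$ that extends $s$ and has value $x$ at $p$. Then
\[
N_s=\sum_{x\in A}N_{s\conc x}.
\]
So the block of a node has cofinality $\omega_1$ and coinitiality
$\omega_1^\star$. We need the following converse.

\begin{lemma}\label{ends}
Every initial segment of $U[a,b)$ of cofinality $\omega_1$ is the upper end of
the block of a node. Every initial segment whose complement has coinitiality
$\omega_1^\star$ is the lower end of the block of a node.
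\end{lemma}

\begin{proof}
We prove the first assertion, the second being symmetric. Let
$(w_i)_{i<\omega_1}$ be strictly increasing and cofinal in the segment. For
$i<j$, let $\Delta(i,j)$ be the least point where $w_i$ and $w_j$ differ. This
is non-increasing in $j$ and non-decreasing in $i$.

A monotone $\omega_1$-sequence in a countable order is eventually constant. So
$\Delta(i,j)$ has a constant value $p_i$ for large $j$, and $p_i$ has a
constant value $p$ for all $i$ from some $i_0$ on. The words $w_i$ with $i\geq
i_0$ extend a common node $s$ at position $p$. Their values at $p$ form a
non-decreasing sequence that is not eventually constant. Such an
$\omega_1$-sequence is cofinal in $A$. Hence these words are cofinal in $N_s$.
\end{proof}

\begin{theorem}\label{rigid}
If $a,a'<b$ and $U[a,b)\simeq U[a',b)$, then $a=a'$.
\end{theorem}

\begin{proof}
Let $f\colon U[a,b)\to U[a',b)$ be an isomorphism. We denote the blocks of
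$U[a',b)$ by $N'_{s'}$. A node $s$ of the first order and a node $s'$ of the
second are \emph{linked} if $f$ sends the upper end of $N_s$ to that of
$N'_{s'}$, or sends the lower end of $N_s$ to that of $N'_{s'}$. The pair
$(s,s')$ is \emph{skew} if the two nodes are linked and have different
positions.

If $a\neq a'$, the two empty words form a skew pair. We shall extend this pair
$\omega_1$ many times, which is impossible since $\Gamma$ is countable. The
first claim serves at successor steps and the second at limit steps.

\begin{claim}\label{successor}
If $(s,s')$ is skew, there is a letter $x$, occurring in neither $s$ nor $s'$,
such that $(s\conc x,s'\conc x)$ is skew and
\[
f[N_{s\conc x}]\subseteq N'_{s'},\qquad f^{-1}[N'_{s'\conc x}]\subseteq N_s.
\]
\end{claim}

\begin{proof}
Assume that the upper ends correspond. The other case is symmetric and uses
negative letters. For $\alpha<\omega_1$, let $C_\alpha$ and $C'_\alpha$ be the
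lower ends of $N_{s\conc\alpha}$ and $N'_{s'\conc\alpha}$. The sequences of
initial segments $(f[C_\alpha])_{\alpha<\omega_1}$ and
$(C'_\alpha)_{\alpha<\omega_1}$ are strictly increasing and continuous, and
they have the same union. So $f[C_\delta]=C'_\delta$ for a closed unbounded
set of ordinals $\delta$.

Let $x$ be such an ordinal that is not among the countably many letters of $s$
and $s'$. The two inclusions follow, because $f$ matches $C_x$ with $C'_x$ and
the upper end of $N_s$ with that of $N'_{s'}$.

Let $p\neq p'$ be the positions of $s$ and $s'$. If $p^+=b$, then $(p')^+<b$.
The complement of $C_x$ then has a minimum while that of $C'_x$ does not,
which is impossible. Likewise $(p')^+\neq b$. So $s\conc x$ and $s'\conc x$
are nodes at different positions, and their lower ends correspond.
\end{proof}

\begin{claim}\label{limit}
Let $s$ and $s'$ be words on initial segments of $[a,b)$ and $[a',b)$ that end
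at gaps $c$ and $c'$. Let $\gamma$ and $\gamma'$ be their left germs at these
gaps. If $f[N_s]=N'_{s'}$ and $\beta(\gamma)\neq\beta(\gamma')$, then there is
a skew pair $(t,t')$ with $s\subseteq t$ and $s'\subseteq t'$.
\end{claim}

\begin{proof}
Suppose that there is no such pair, and let $t$ be a node extending $s$.
Deleting the last letter of $t$ leaves a node that still extends $s$. So $N_s$
has points on both sides of each end of $N_t$. By Lemma \ref{ends}, $f$ sends
the upper end of $N_t$ to the upper end of $N'_{t'}$ for some node $t'$. The
block $N'_{s'}$ has points on both sides of this end. This could not happen if
$N'_{t'}$ contained $N'_{s'}$ or were disjoint from it, so $t'$ extends $s'$.
By our supposition, $t$ and $t'$ have the same position. The same reasoning
applies to lower ends and to $f^{-1}$.

The positions of the nodes extending $s$ are the $q<b$ with $q\notin c$, and
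similarly for $s'$. It follows that $c=c'$.

For each such $q$, the blocks of the nodes at position $q$ that extend $s$
partition $N_s$. Call them \emph{$q$-blocks}, and use the same term for
$N'_{s'}$. Two points lie in the same $q$-block exactly when no end of a
$q$-block separates them. We have just seen that $f$ and $f^{-1}$ preserve
these ends. Therefore $f$ maps $q$-blocks onto $q$-blocks.

Take $w\in N_s$ and let $w'=f(w)$. Suppose that $q\notin c$ and $q^+<b$. Then
$f$ maps the $q$-block of $w$ onto that of $w'$, and it respects their
partitions into $q^+$-blocks. So it induces an automorphism of $A$ that sends
$w(q)$ to $w'(q)$. The right germs of $w$ and $w'$ at $c$ are the thin germs
$\beta(\gamma)$ and $\beta(\gamma')$. Thus, for $q$ close enough to $c$, each
of $w(q)$ and $w'(q)$ is $0$ or an infinite ordinal. No automorphism of $A$
moves one such letter to another. Hence $\beta(\gamma)=\beta(\gamma')$, a
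contradiction.
\end{proof}

Now assume that $a\neq a'$. We define skew pairs $(s_i,s'_i)$, for
$i<\omega_1$, strictly increasing in both coordinates. Let $p_i$ and $p'_i$
denote their positions. We start with the empty words. At a successor step we
set $s_{i+1}=s_i\conc x_i$ and $s'_{i+1}=s'_i\conc x_i$, where $x_i$ is given
by Claim \ref{successor}.

At a limit $\lambda<\omega_1$, let $s=\bigcup_{i<\lambda}s_i$ and
$s'=\bigcup_{i<\lambda}s'_i$. These are words, because a gap that cuts the
domain of the union cuts the domain of one of its terms. Their domains have no
maximum, so they end at gaps below $b$. Let $\gamma$ and $\gamma'$ be the left
germs there. We have $N_s=\bigcap_{i<\lambda}N_{s_i}$, and similarly for $s'$.
So the inclusions of Claim \ref{successor} give $f[N_s]=N'_{s'}$.

The letter $x_i$ occurs for the first time at $p_i$ in $s$, and at $p'_i$ in
$s'$. Suppose that $\gamma g=\gamma'$. Then translation by $g$ carries a final
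segment of $s$ onto a final segment of $s'$. For all large $i<\lambda$ these
segments contain $p_i$ and $p'_i$, and comparing the first occurrences of
$x_i$ gives $p_ig=p'_i$. As $p_i\neq p'_i$, we get $g\neq1$. Hence
$\gamma\neq\gamma'$.

The same argument with $s$ in place of $s'$ shows that $\gamma g=\gamma$
implies $p_ig=p_i$ for large $i$. So $\gamma$ is free. By Lemma \ref{rule}(3)
we have $\beta(\gamma)\neq\beta(\gamma')$, and Claim \ref{limit} provides
$(s_\lambda,s'_\lambda)$.

This produces a strictly increasing sequence $(p_i)_{i<\omega_1}$ in the
countable order $\Gamma$, a contradiction.
\end{proof}

\subsection{The two problems of Sierpi\'nski}

\begin{proof}[Proof of Theorem \ref{cones}]
For $g\in P$ let $U_g=U[1,g)$. It has at most
$\aleph_1^{\aleph_0}=2^{\aleph_0}$ elements. For $g,h\in P$ we have $1<h<gh$,
so Proposition \ref{words} gives
\[
U_{gh}\simeq U[h,gh)\,U[1,h)\simeq U_gU_h.
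\]
If $U_g\simeq U_h$, then $U[g^{-1},1)\simeq U[h^{-1},1)$ by translation, and
$g=h$ by Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(e_i)$ be the standard basis of $\Z^d$, with indices read modulo $d$. Let
$\sigma$ be the automorphism of $\Z^d$ with $\sigma e_i=e_{i+1}$. Consider the
group $\Z^d\rtimes\Z$, whose product is
\[
(v,m)(w,n)=(v+\sigma^mw,\,m+n).
\]
A positive cone $P$ is formed by the pairs $(v,m)$ such that either $m>0$, or
$m=0$ and $v$ is lexicographically positive. The elements $g=(0,1)$ and
$h=(e_0-e_1,1)$ belong to $P$, and
\[
g^n=(0,n),\qquad h^n=(e_0-e_n,n).
\]
So $g^n=h^n$ if and only if $d$ divides $n$. By Theorem \ref{cones}, the
orders $L=U_g$ and $M=U_h$ have the required agreement set.

The implication in the statement clearly holds when $m$ divides $n$. Otherwise
the pair constructed for $d=m$ refutes it.
\end{proof}

\section{Powers that stabilize}\label{stable}

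In this section the powers of an order come to agree because a left factor
absorbs what follows it.

Given finitely many orders $L_1,\dots,L_r$, their \emph{shuffle}
$\Sh(L_1,\dots,L_r)$ is a sum indexed by $\Q$ in which every summand is one of
the $L_i$ and each $L_i$ occurs densely. By back-and-forth it is unique up to
isomorphism (see \cite{Ros}, Chapter 7). Consequently, if $S$ is a shuffle and
$K$ is countable, then $SK\simeq S$.

\subsection{A countable solution to the second problem}
Our example consists of a shuffle with a summand attached at each end. Ervin
and Gu \cite{EG} studied absorption for countable orders of this form. We
arrange that the square of the order absorbs more than the order itself does.

\begin{proposition}\label{countable}
There are countable orders $X$ and $Y$ such that $\Agr(X,Y)=\{n\mid n\geq3\}$.
\end{proposition}

\begin{proof}
Let $D=1+\eta+1$ and $M=D(\Z+\Z)$, and define
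\[
X=\Z+\Sh(\Z,M)+\Z,\qquad B=X\Z,\qquad Y=\Sh(B,B+B).
\]
The order $XD$ is a sum indexed by $DD\simeq D$. Its summands are $\Z$ and
$M$, both occur densely, and the first and last are $\Z$. So $XD\simeq X$, and
hence $XM\simeq X(\Z+\Z)\simeq B+B$. By distributivity,
\[
X^2\simeq B+Y+B.
\]

Let $K$ be countable and without extrema. Then $X^2K$ is a sum of copies of
$B$ and $B+B$, indexed by $DK$. The pairs of consecutive points of $DK$ are
pairwise disjoint, and both points of such a pair carry $B$. Merge each pair
into one point carrying $B+B$. The new index set is countable, dense and
without extrema, so $X^2K\simeq Y$. It follows that $X^n\simeq Y$ for all
$n\geq3$. Since $Y$ is a countable shuffle, $Y^n\simeq Y$ for all $n\geq1$.

It remains to distinguish $X$ and $X^2$ from $Y$. Call a cut of an order a
\emph{seam} if it is the middle cut of a convex subset of type $\Z+\Z$. The
order $M$ has no extrema and no three consecutive points. So the only convex
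subsets of $X$ of type $\Z$ are the displayed summands, and no two of them are
adjacent. Thus $X$ has no seam. The seams of $B$ are the cuts between
consecutive copies of $X$, so they are ordered like $\Z$.

In contrast, every non-empty initial segment of $Y$ contains a densely ordered
family of disjoint convex copies of $B$, and hence a densely ordered set of
seams. So $X\not\simeq Y$. As $B$ is an initial segment of $X^2$, also
$X^2\not\simeq Y$.
\end{proof}

\subsection{Any finite number of powers}
With uncountable orders the absorption can be delayed for longer. In the next
construction, each power of $X$ absorbs orders of one more cardinality than
the previous power does.

\begin{theorem}\label{index}
For every $k\geq1$ there is a linear order $X$ such that $X,X^2,\dots,X^k$ are
pairwise non-isomorphic and $X^{k+1}\simeq X^k$. In particular,
$\Agr(X,X^k)=\{n\mid n\geq k\}$.
\end{theorem}

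\begin{proof}
For $k=1$ take $\eta$, so assume that $k\geq2$. Let $W_0=1$, and let
$W_i=\omega_i+\omega_i^\star$ for $1\leq i\leq k$. Partition $\Q$ into dense
sets $Q_0,\dots,Q_{k+1}$. Let $X_0$ be empty, and let $X_{n+1}$ consist of the
following tuples, ordered lexicographically:
\begin{itemize}
\item $(q)$, for $q\in Q_0$;
\item $(q,u,x,v)$, for $0<i<k$, $q\in Q_i$, $u\in W_i$, $x\in X_n$ and $v\in
W_{i-1}$;
\item $(q,u)$, for $q\in Q_k$ and $u\in W_k$;
\item $(q,x,y,v)$, for $q\in Q_{k+1}$, $x,y\in X_n$ and $v\in W_{k-1}$.
\end{itemize}
By induction, $X_n$ is a suborder of $X_{n+1}$. The union $X$ has cardinality
$\aleph_k$. Grouping its points by their first entry gives
\[
X\simeq\Sh\big(1,\ W_0XW_1,\ \dots,\ W_{k-2}XW_{k-1},\ W_k,\ W_{k-1}XX\big).
\]

We first show by induction that $X^iW_i\simeq X^i$ for all $i<k$. This is
trivial for $i=0$. For $i>0$, the induction hypothesis gives
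\[
X^iW_i\simeq X^{i-1}(W_{i-1}XW_i)\conv X^{i-1}X=X^i.
\]
As $W_i$ has both extrema, Lemma \ref{lindenbaum}(2) turns this into an
isomorphism. From the case $i=k-1$ we obtain
\[
X^{k+1}\simeq X^{k-1}(W_{k-1}XX)\conv X^k.
\]

Let $E=X^k$. Since $X$ is a shuffle, $E\simeq E+E\simeq E\Z$. A cofinal and
coinitial copy of $\Z$ in $X$ yields a nice family of copies of $E$ in $EX$.
Proposition \ref{mash}, with $C$ empty, now gives
\[
X^{k+1}=EX\simeq E\Z\simeq X^k.
\]

To separate the lower powers we bound what they can absorb.

\begin{claim}\label{bound}
If $j<k$ and $X^jI\conv X^j$, then $|I|\leq\aleph_j$.
\end{claim}

\begin{proof}
We argue by induction, the case $j=0$ being trivial. Let $j>0$ and
$\kappa=\aleph_j$. By the induction hypothesis, Proposition \ref{cancel}
applies to the left factor $X^{j-1}$. It gives $(XI)/\kappa\conv X/\kappa$.

Call a point of an order a \emph{two-sided limit} if it is not an extremum and
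has neither an immediate predecessor nor an immediate successor. Embeddings
with convex range send two-sided limits to two-sided limits. We count these
points in the two quotients.

In each copy of $X$, the summands $W_k$ accumulate from both sides to every
point $(q)$ with $q\in Q_0$. So the $\approx_\kappa$-class of such a point in
$XI$ is a singleton, and it is a two-sided limit in $(XI)/\kappa$. Hence
$(XI)/\kappa$ has at least $|I|$ two-sided limits.

Call a point of $X$ \emph{deep} if it lies in a convex subset of type $VW_l$,
where $|V|<\kappa$ and $j\leq l\leq k$. The quotient $(VW_l)/\kappa$ has two
points if $l=j$, and is isomorphic to $W_l$ if $l>j$. In both cases each of
its points has an immediate neighbor. So the class of a deep point is not a
two-sided limit in $X/\kappa$.

A tuple whose first entry is in $Q_i$ with $i>j$ is deep, as one sees by
varying its last entry. A tuple $(q,u,x,v)$ with $q\in Q_i$ and $0<i\leq j$ is
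deep whenever $x$ is: if $x$ lies in a convex copy of $VW_l$, then the tuple
lies in a convex copy of $W_{i-1}VW_l$, and $|W_{i-1}V|<\kappa$. For these
values of $i$ there are at most $\kappa$ choices for $q$, $u$ and $v$. By
induction on $n$, at most $\kappa$ points of $X_n$ fail to be deep in $X$.
Therefore $X/\kappa$ has at most $\kappa$ two-sided limits, and
$|I|\leq\kappa$.
\end{proof}

Since $|X|=\aleph_k$, Claim \ref{bound} shows that $X^k\not\simeq X^{k-1}$. If
we had $X^i\simeq X^j$ with $i<j\leq k$, multiplying by $X^{k-1-i}$ would give
$X^{k-1}\simeq X^{k-1+j-i}\simeq X^k$. So the first $k$ powers are pairwise
non-isomorphic.
\end{proof}

\begin{corollary}
Up to isomorphism, the cyclic subsemigroups of $\OT$ are the infinite one and
the semigroups $\langle x\mid x^{k+1}=x^k\rangle$, for $k\geq1$.
\end{corollary}

\begin{proof}
These are realized by the powers of $\omega$ and by Theorem \ref{index}. Every
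other cyclic semigroup contains a non-trivial finite group, which Theorem
\ref{nogroups} excludes.
\end{proof}

\subsection{Some remaining questions}

\subsubsection{Smaller examples}
Proposition \ref{countable} solves (S2) with countable orders. Our solution to
(S1) relies on closed unbounded subsets of $\omega_1$ and on continuum many
germs.

\begin{question}
Does $L^2\simeq M^2$ imply $L^3\simeq M^3$ when $L$ and $M$ are countable? Can
the orders of Theorem \ref{main} be taken of cardinality $\aleph_1$ in ZFC?
\end{question}

\subsubsection{Other agreement sets}
Every agreement set is closed under addition, but this condition is not
sufficient. For instance, in any semigroup the equations $x^3=y^3$ and
$x^5=y^5$ imply
\[
x^7=y^6x=yx^5x=yx^6=y^7.
\]
Theorems \ref{main} and \ref{index} realize all sets of multiples and all
final segments of the positive integers.

\begin{question}
Given elements $x$ and $y$ of an arbitrary semigroup, is $\{n\geq1\mid
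x^n=y^n\}$ the agreement set of two linear orders? In particular, is
$\{3\}\cup\{n\mid n\geq5\}$ an agreement set?
\end{question}

\end{document}
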